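\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,fullpage}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\topic}[1]{\vspace{2mm}\noindent\textbf{#1}}

\title{Generalized Principal-Agency in One Convex Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\citet{gan2022} extended Myerson's principal-agent model to convex strategy
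spaces with design constraints. Their main theorem says that an optimal
mechanism, or an $\epsilon$-optimal one when no optimum exists, can be computed
in polynomial time. Most of their argument goes into repairing solutions of a
relaxation that do not correspond to any mechanism. We give a short proof in
which such solutions never arise. We add one scalar variable that bounds the
second moments of the principal's strategies, a device known from convex
representability. The design problem then becomes a single convex program with
a closed feasible region, every point of which is a mechanism. The same argument
covers bounded and unbounded strategy spaces, proves the succinct revelation
principle, and avoids a gap in the original repair step. For polyhedral data,
one linear program suffices and the running time is polynomial in the bit length
of the input.
\end{abstract}

\section{Introduction}

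A principal who cannot observe an agent's type faces \emph{adverse selection},
and one who cannot dictate his action faces \emph{moral hazard}.
\citet{myerson1982} treated the two together and observed that, when all sets
are finite, the best mechanism solves a linear program. \citet{gan2022} allow
the principal to choose from any closed convex set $\cX\subseteq\RR^d$, which
brings contract design, Bayesian persuasion and Bayesian Stackelberg games into
one model. Their main result (their Theorem~2) is that this model is still
tractable.

Their proof replaces a strategy $\bx$ played with probability $\lambda$ by the
pair $(\lambda,\bz)=(\lambda,\lambda\bx)$. This makes the problem convex. But if
$\cX$ is unbounded, the set of such pairs is not closed, and its closure
contains \emph{irregular} pairs, with $\lambda=0$ and $\bz\neq\zero$, that no
mechanism can implement. The proof therefore separates bounded, regular and
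irregular instances. It uses four lemmas, three convex programs and an iterative
repair algorithm, on top of a separately proved revelation principle.

Our proof keeps track of one more quantity, an upper bound $t$ on
$\lambda\|\bx\|^2$. In the new variables this gives the convex constraint
\[
  \|\bz\|^2\le\lambda t,\qquad \lambda,t\ge 0 .
\]
If $\lambda>0$, it excludes nothing, because $t$ is a variable and may be as
large as we like. If $\lambda=0$, it forces $\bz=\zero$. So a closed constraint
removes exactly the irregular pairs, and no repair is needed.

\subsection{Organization \& Contributions}

Section~\ref{sec:setup} recalls the model. It also gives a two-action example in
which passing to the closure changes the optimal value and the repair algorithm
of \citet{gan2022} does not terminate. Section~\ref{sec:opt} is the whole of the
new proof. It derives their succinct revelation principle
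(Theorem~\ref{thm:succinct}) and their main theorem (Theorem~\ref{thm:main})
from two short lemmas, using Jensen's inequality and the fact that a concave
function has an affine upper bound.

Section~\ref{sec:special} is a supplement that this proof does not use. It gives
a bit-complexity guarantee (Theorem~\ref{thm:lp}) for polyhedral instances,
which include the three applications above.

\subsection{Related Work}

The model, Theorems~\ref{thm:succinct} and~\ref{thm:main}, the substitution
$\bz=\lambda\bx$, and the idea of averaging strategies that carry the same
recommendation are all due to \citet{gan2022}. Two other lines of work bear on
our argument.

\topic{Contract Design.}
\citet{castiglioni2022} show that an optimal menu of randomized contracts need
not exist. They compute a nearly optimal one by bounding the payments and
applying the ellipsoid method to the dual of an exponentially large linear
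program. Several later papers on contracts use a linear relaxation and then
convert its solution into a mechanism by a separate argument
\citep{bernasconi2024,cacciamani2024,castiglioni2024}. For task assignment,
\citet{bollini2026} bound the payments and then solve a linear program with that
bound imposed. These arguments concern particular polyhedral models.
Theorem~\ref{thm:lp} applies the payment-bounding idea to all polyhedral
instances, while our proof of Theorem~\ref{thm:main} needs no such bound.

\topic{Convex Representability.}
The constraint $\|\bz\|^2\le\lambda t$ with a free variable $t$ is not our
invention. \citet[Proposition~1]{lubin2017} use it in a mixed-integer
formulation for a union of convex sets with different recession cones. Earlier,
\citet{netzer2009} used a device of the same kind to represent conic hulls of
projected spectrahedra without taking closures. Our contribution is to show that
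it eliminates irregularity from mechanism design. We prove directly the one
property of it that we need.

\section{The Generalized Principal-Agent Problem}\label{sec:setup}

\subsection{Problem Setting}

An agent has a private type $\theta$ in a finite set $\Theta$, drawn from a
known prior $f$, and takes an action in a finite set $\cA$. The principal plays
a strategy $\bx$ in a nonempty closed convex set $\cX\subseteq\RR^d$. The
principal's utility is $U(\bx,a;\theta)\in\RR$ and the agent's is
$V(\bx,a;\theta)\in\RR$.

\begin{assumption}[Utilities]
For all $a$ and $\theta$, the function $U(\cdot,a;\theta)$ is concave, and
$V(\bx,a;\theta)=\alpha^{a,\theta}\cdot\bx+\beta^{a,\theta}$ is affine.
\end{assumption}

\topic{Coordination Mechanisms.}
A direct mechanism assigns to each report $\theta$ a distribution of pairs
$(\bx,a)\in\cX\times\cA$ in which $\bx$ has a finite mean. We write $\Ex_\theta$
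for expectation under it. The agent makes a report, sees the drawn strategy
$\bx$ and recommendation $a$, and takes any action he likes. The mechanism is
\emph{truthful} if honesty and obedience are optimal, that is, if
\begin{equation}\label{eq:ic}
  \Ex_\theta\big[V(\bx,a;\theta)\big]\ \ge\
  \Ex_{\theta'}\Big[\max_{b\in\cA}V(\bx,b;\theta)\Big]
  \qquad\text{for all }\theta,\theta'\in\Theta .
\end{equation}
Richer communication does not help \citep{myerson1982}. Indeed, in any
mechanism, consider the joint distribution of the strategy and the action taken
when type $\theta$ behaves optimally. These distributions satisfy
\eqref{eq:ic}, because $\theta$ could imitate $\theta'$ and then best respond to
$\bx$. They thus form a truthful direct mechanism with the same outcomes.

\topic{Supplemental Constraints.}
The instance also specifies convex sets $\cC_\theta\subseteq\RR^d$ and requires
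\begin{equation}\label{eq:supp}
  \Ex_\theta[\bx]\in\cC_\theta\qquad\text{for all }\theta\in\Theta .
\end{equation}
A direct mechanism is \emph{feasible} if it satisfies \eqref{eq:ic} and
\eqref{eq:supp}. Its \emph{value} is
$\sum_\theta f(\theta)\,\Ex_\theta[U(\bx,a;\theta)]$, and $\OPT$ is the supremum
of the values of feasible mechanisms. A feasible mechanism is
\emph{$\epsilon$-optimal} if its value is at least $\OPT-\epsilon$, or at least
$1/\epsilon$ when $\OPT=+\infty$. We use the same term for feasible points of a
program.

\topic{The Computational Convention.}
As $\cX$ and $U$ are arbitrary, running time has to be measured relative to
convex optimization. Like \citet{gan2022}, we count a convex program of
polynomial size with a closed feasible region as solvable in polynomial time. To
solve it means to return an optimal point if there is one, and otherwise an
$\epsilon$-optimal point or a report of infeasibility. No proof can avoid this
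convention: with one type and one action, Theorem~\ref{thm:main} already asserts
that any concave function can be maximized in this sense over any closed convex
set. Section~\ref{sec:special} dispenses with the convention for polyhedral
data.

Accordingly, we take each $\cC_\theta$ to be closed and each
$U(\cdot,a;\theta)$ to be upper semicontinuous.\footnote{Both conditions are
tacit in \citet{gan2022}, since without them an optimum can fail to exist even
for bounded $\cX$. We use them only to show that our program has a closed
feasible region. Its convexity, its equivalence to the design problem, and
Theorem~\ref{thm:succinct} hold without them.}

\subsection{Warm-up: What Goes Wrong in the Closure}\label{sec:example}

Take one type, $\cA=\{1,2\}$, $\cX=[0,\infty)$, $\cC=\{1\}$, and
\[
  U(x,1)=1-x,\qquad U(x,2)=0,\qquad V(x,1)=0,\qquad V(x,2)=-\kappa,
\]
where $\kappa\in\{0,1\}$. Let $\pi_a$ be the probability of recommendation $a$,
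and let $z_a$ be its contribution to $\Ex[x]$. The problem is to maximize
$\pi_1-z_1$ subject to
\[
  \kappa\pi_2\le0,\qquad \pi_1+\pi_2=1,\qquad z_1+z_2=1,\qquad
  (\pi_a,z_a)\in\cP:=\{(\lambda,\lambda x):\lambda\in[0,1],\,x\in\cX\}.
\]
If $\cP$ is replaced by its closure $[0,1]\times[0,\infty)$, the unique optimum
is the irregular point $(\pi_1,z_1,\pi_2,z_2)=(1,0,0,1)$, of value $1$.

For $\kappa=0$ we have $\OPT=1$, and it is not attained. It is approached by
playing $x=1/\delta$ with recommendation $2$ with probability $\delta$, and
$x=0$ with recommendation $1$ otherwise. So a loss of $\epsilon$ is sometimes
unavoidable.

For $\kappa=1$ action $2$ is never taken, so $\OPT=0$ and the relaxation has the
wrong value. Algorithm~1 of \citet{gan2022} gives weight $1-\epsilon$ to the
relaxed optimum and mixes in other points of the relaxation until no irregular
pair is left. Here every such mixture has $\pi_2=0$ and $z_2\ge1-\epsilon$, so
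for $\epsilon<1$ the algorithm never stops. The second case of its termination
argument moves to a nearby point of $\cP$, but that point need not satisfy the
incentive constraints. The theorem itself is true, as we now show.

\section{The Optimal Coordination Mechanism}\label{sec:opt}

\begin{definition}
A direct mechanism is \emph{succinct} if it uses at most one strategy for each
report and recommendation: on report $\theta$, with probability
$\pi^{a,\theta}$, it plays $\bx^{a,\theta}$ and recommends $a$.
\end{definition}

\begin{theorem}[Succinct Revelation Principle]\label{thm:succinct}
For every feasible mechanism there is a succinct feasible mechanism of at least
the same value.
\end{theorem}

\begin{theorem}\label{thm:main}
For any generalized principal-agent problem and any $\epsilon>0$, one can
compute in $\mathrm{poly}(|\cA|,|\Theta|,d)$ time a succinct feasible mechanism,
or report that no feasible mechanism exists. The mechanism is optimal whenever
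an optimal mechanism exists, and is $\epsilon$-optimal otherwise. It is obtained
by solving one convex program in $(d+2)|\cA||\Theta|+1$ variables.
\end{theorem}

\subsection{Proof of Theorems~\ref{thm:succinct} and~\ref{thm:main}}

Let
$\widehat V(\lambda,\bz,b;\theta)=\alpha^{b,\theta}\cdot\bz+\beta^{b,\theta}\lambda$.
This function is linear in $(\lambda,\bz)$, and
$\widehat V(\lambda,\lambda\bx,b;\theta)=\lambda V(\bx,b;\theta)$. For each pair
$(a,\theta)$ define
\[
  \cK^{a,\theta}=\Big\{(\lambda,\lambda\bx,u,t)\ :\ \lambda\ge0,\ \ \bx\in\cX,\ \
  u\le\lambda f(\theta)\,U(\bx,a;\theta),\ \ t\ge\lambda\|\bx\|^2\Big\},
\]
where $\|\cdot\|$ is the Euclidean norm. Explicitly, $(\lambda,\bz,u,t)$ lies in
$\cK^{a,\theta}$ if and only if
\begin{equation}\label{eq:explicit}
\begin{aligned}
  &\lambda>0,\quad \bz/\lambda\in\cX,\quad
   u\le\lambda f(\theta)\,U(\bz/\lambda,a;\theta),\quad \|\bz\|^2\le\lambda t;\\
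  \text{or}\quad &\lambda=0,\quad \bz=\zero,\quad u\le0\le t .
\end{aligned}
\end{equation}
Our program has variables $\pi^{a,\theta},u^{a,\theta}\in\RR$ and
$\bz^{a,\theta}\in\RR^d$ for each pair, and one shared variable $t\in\RR$:
\begin{equation}\label{cp}
\begin{aligned}
  \text{maximize}\quad
  &\sum_{\theta\in\Theta}\sum_{a\in\cA}u^{a,\theta}\\
  \text{subject to}\quad
  &\sum_{a\in\cA}\widehat V(\pi^{a,\theta},\bz^{a,\theta},a;\theta)\ \ge\
   \sum_{a\in\cA}\max_{b\in\cA}\widehat V(\pi^{a,\theta'},\bz^{a,\theta'},b;\theta)
   &&\text{for }\theta,\theta'\in\Theta,\\
  &\sum_{a\in\cA}\pi^{a,\theta}=1,\qquad
   \sum_{a\in\cA}\bz^{a,\theta}\in\cC_\theta
   &&\text{for }\theta\in\Theta,\\
  &(\pi^{a,\theta},\bz^{a,\theta},u^{a,\theta},t)\in\cK^{a,\theta}
   &&\text{for }a\in\cA,\ \theta\in\Theta .
\end{aligned}
\end{equation}
No closure was taken in defining $\cK^{a,\theta}$. The first lemma says that
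none is needed.

\begin{lemma}\label{lem:cone}
Each $\cK^{a,\theta}$ is a closed convex cone.
\end{lemma}

\begin{proof}
Write $\cK=\cK^{a,\theta}$ and $W=f(\theta)\,U(\cdot,a;\theta)$. Nonnegative
multiples of points of $\cK$ lie in $\cK$. Given two points arising from
$(\lambda_1,\bx_1)$ and $(\lambda_2,\bx_2)$, put $\lambda=\lambda_1+\lambda_2$
and $\bx=(\lambda_1\bx_1+\lambda_2\bx_2)/\lambda$, or $\bx=\bx_1$ if
$\lambda=0$. Then $\bx\in\cX$ and $\lambda\bx=\lambda_1\bx_1+\lambda_2\bx_2$.
Since $W$ is concave and $\|\cdot\|^2$ is convex,
\[
  \lambda_1W(\bx_1)+\lambda_2W(\bx_2)\le\lambda W(\bx),\qquad
  \lambda_1\|\bx_1\|^2+\lambda_2\|\bx_2\|^2\ge\lambda\|\bx\|^2 .
\]
So the sum of the two points lies in $\cK$, and $\cK$ is a convex cone.

Now let points $(\lambda_n,\lambda_n\bx_n,u_n,t_n)$ of $\cK$ converge to
$(\lambda,\bz,u,t)$. If $\lambda>0$, then $\bx_n\to\bx:=\bz/\lambda\in\cX$. In
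the limit $t\ge\lambda\|\bx\|^2$, and $u\le\lambda W(\bx)$ by upper
semicontinuity. If $\lambda=0$, choose $g\in\RR^d$ and $c\in\RR$ with
$W(\bx)\le g\cdot\bx+c$ on $\cX$.\footnote{A real-valued concave function on a
nonempty convex subset of $\RR^d$ has a supergradient at every point of the
relative interior \citep[Theorem~23.4]{rockafellar1970}. Any one of them gives
such a bound.} Then
\[
  \|\lambda_n\bx_n\|^2\le\lambda_nt_n\to0,
  \qquad\text{and hence}\qquad
  u_n\le g\cdot(\lambda_n\bx_n)+c\lambda_n\to0 .
\]
Thus $\bz=\zero$ and $u\le0\le t$. In both cases the limit lies in $\cK$.
\end{proof}

The second lemma says that the program is equivalent to the design problem.

\begin{lemma}\label{lem:exact}
\textup{(i)} Every feasible point of CP~\eqref{cp} yields a succinct feasible
mechanism whose value is at least the objective at that point.
\textup{(ii)} Every feasible mechanism yields a feasible point of CP~\eqref{cp}
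whose objective is at least the value of that mechanism.
\end{lemma}

\begin{proof}
(i) By the last constraint,
$\bz^{a,\theta}=\pi^{a,\theta}\bx^{a,\theta}$ and
$u^{a,\theta}\le\pi^{a,\theta}f(\theta)\,U(\bx^{a,\theta},a;\theta)$ for some
$\bx^{a,\theta}\in\cX$, with $\pi^{a,\theta}\ge0$. After substituting for
$\bz^{a,\theta}$, the other constraints say precisely that the pairs
$(\pi^{a,\theta},\bx^{a,\theta})$ form a succinct mechanism satisfying
\eqref{eq:ic} and \eqref{eq:supp}. Summing the bounds on $u^{a,\theta}$ shows
that its value is at least the objective.

(ii) On report $\theta$, let $\pi^{a,\theta}$ be the probability of
recommendation $a$. Let $\bx^{a,\theta}$ be the conditional mean of $\bx$ given
that recommendation, or any point of $\cX$ if $\pi^{a,\theta}=0$. It lies in
$\cX$ because $\cX$ is closed and convex. Set
\[
  \bz^{a,\theta}=\pi^{a,\theta}\bx^{a,\theta},\qquad
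  u^{a,\theta}=\pi^{a,\theta}f(\theta)\,U(\bx^{a,\theta},a;\theta),\qquad
  t=\max_{a,\theta}\|\bx^{a,\theta}\|^2 .
\]
The cone constraints hold, $\sum_a\pi^{a,\theta}=1$, and
$\sum_a\bz^{a,\theta}=\Ex_\theta[\bx]\in\cC_\theta$. The first constraint of
CP~\eqref{cp} is \eqref{eq:ic} with $\bx$ replaced by its conditional mean. This
replacement preserves the left side, since $V$ is affine. By Jensen's inequality
it cannot increase the right side, since $\max_bV(\cdot,b;\theta)$ is convex,
and it cannot decrease the value, since $U$ is concave.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:succinct} and~\ref{thm:main}]
Theorem~\ref{thm:succinct} is Lemma~\ref{lem:exact}(ii) followed by
Lemma~\ref{lem:exact}(i).

For Theorem~\ref{thm:main}, note that CP~\eqref{cp} has polynomial size and a
linear objective. Its first two lines of constraints define closed convex sets,
and so does the third by Lemma~\ref{lem:cone}. By Lemma~\ref{lem:exact}, it is
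feasible exactly when a feasible mechanism exists, its supremum is $\OPT$, and
the supremum is attained exactly when an optimal mechanism exists. Solve it, and
output the probabilities $\pi^{a,\theta}$ together with
$\bx^{a,\theta}=\bz^{a,\theta}/\pi^{a,\theta}$ for each $\pi^{a,\theta}>0$. By
Lemma~\ref{lem:exact}(i), this mechanism has the required properties.
\end{proof}

\topic{Final Remarks.}
For any $T$ and $\gamma$, the feasible points with $t\le T$ and objective at
least $\gamma$ form a compact set. Indeed, $0\le\pi^{a,\theta}\le1$ and
$\|\bz^{a,\theta}\|^2\le t\le T$. Each $u^{a,\theta}$ is then bounded above, by
the affine bound used in Lemma~\ref{lem:cone}, and hence also below, since their
sum is at least $\gamma$. This has two consequences.

First, if $\cX$ is bounded, the points built in Lemma~\ref{lem:exact}(ii) have
$t\le\max_{\bx\in\cX}\|\bx\|^2$. So every feasible instance with bounded $\cX$
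has an optimal mechanism, and the algorithm returns one.

Second, one can work with a solver that handles only programs that are
infeasible or attain their optimum. Minimizing $t$ over the feasible points with
objective at least $\gamma$ is such a program. It is feasible for $\gamma<\OPT$
and infeasible for $\gamma>\OPT$. Given an interval of length $D$ containing
$\OPT$, bisection on $\gamma$ finds an $\epsilon$-optimal mechanism in
$O(\log(2+D/\epsilon))$ calls.

\section{Notable Special Cases: Polyhedral Instances}\label{sec:special}

Call an instance \emph{polyhedral} if $\cX$ and the sets $\cC_\theta$ are given
by rational linear inequalities, each $U(\cdot,a;\theta)$ is the minimum of a
given list of rational affine functions, and $f$ and $V$ have rational
coefficients. With rational data, the four applications described by
\citet{gan2022} are of this kind. Both utilities are affine in each of them, and
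the sets are as follows.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
  & $\cX$ & $\cC_\theta$\\\hline
  Bayesian contract design & nonnegative orthant & $\RR^d$\\
  Bayesian persuasion & simplex & $\{\text{prior}\}$\\
  Selling information & $\text{simplex}\times\RR$ & $\{\text{prior}\}\times\RR$\\
  Bayesian Stackelberg games & simplex & $\RR^d$\\\hline
\end{tabular}
\end{center}

For such instances the constraint $\|\bz\|^2\le\lambda t$ can be replaced by the
linear constraint $\|\bz\|_\infty\le B\lambda$, where $B$ is a constant with
polynomially many bits. No convention about convex solvers is then needed. The
proof is in Appendix~\ref{app:lp}.

\begin{theorem}\label{thm:lp}
Let $L$ be the total bit length of a polyhedral instance and a rational
$\epsilon>0$. The output described in Theorem~\ref{thm:main} can be computed in
$\mathrm{poly}(L)$ time on a Turing machine, by solving one linear program.
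\end{theorem}

\section{Conclusion}

The feasible succinct mechanisms, written in the variables
$(\lambda,\lambda\bx)$, form a convex set that need not be closed, and closing
its constraints one at a time can change the optimal value. This set is,
however, the projection of an explicit closed convex set, and optimizing over
the latter proves the theorem of \citet{gan2022} in one step.
Lemma~\ref{lem:cone} does not involve the incentive constraints, so it may also
be of use in multi-agent models, where the same irregular pairs appear.

\appendix

\section{Proof of Theorem~\ref{thm:lp}}\label{app:lp}

We use two standard facts \citep[Chapters~10 and~13]{schrijver1986}. Rational
linear programs can be solved in polynomial time. If such a program has a finite
optimal value, then that value and some optimal solution have bit length bounded
by a fixed polynomial in the bit length of the program.

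\begin{proof}
Index the pairs by $i=(a,\theta)$, and write $\cX=\{\bx:G\bx\le h\}$ and
$f(\theta)\,U(\bx,a;\theta)=\min_j(g^i_j\cdot\bx+c^i_j)$. In CP~\eqref{cp},
replace each maximum by an auxiliary variable that is at least each of its
terms. Delete $t$, and replace the cone constraints by
\[
  \pi^i\ge0,\qquad G\bz^i\le\pi^ih,\qquad
  u^i\le g^i_j\cdot\bz^i+c^i_j\pi^i\quad\text{for all }j .
\]
This defines a polyhedron $Q$ of bit length $\mathrm{poly}(L)$. Call a point of
$Q$ \emph{regular} if $\bz^i=\zero$ whenever $\pi^i=0$. By \eqref{eq:explicit},
the regular points of $Q$ and the feasible points of CP~\eqref{cp} have the same
projection onto the variables $(\pi,\bz,u)$.

The algorithm maximizes $\sum_iu^i$ over $Q$ subject to
\begin{equation}\label{eq:box}
  \|\bz^i\|_\infty\le4^N\pi^i\qquad\text{for all }i,
\end{equation}
where $N=\mathrm{poly}(L)$ is specified below. The objective of this linear
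program is bounded above, and all its feasible points are regular, so they yield
mechanisms by Lemma~\ref{lem:exact}(i). In particular, it is infeasible if the
instance is. Suppose that the instance is feasible. Let $\gamma=\OPT$ if $\OPT$
is attained, $\gamma=\OPT-\epsilon$ if it is finite but not attained, and
$\gamma=1/\epsilon$ if it is infinite. It remains to show that some point of $Q$
satisfying \eqref{eq:box} has objective at least $\gamma$.

For $S\subseteq\cA\times\Theta$, let $Q_S$ consist of the points of $Q$ with
$\pi^i=0$ and $\bz^i=\zero$ for all $i\notin S$. Let $Q_S^+$ consist of the
points of $Q_S$ with $\pi^i>0$ for all $i\in S$. The finitely many sets $Q_S^+$
partition the regular points. So we can fix $S$ such that $Q_S^+$ is nonempty,
the objective has supremum $\OPT$ on it, and this supremum is attained there if
$\OPT$ is attained. Every point of $Q_S$ is a limit of points of $Q_S^+$, along
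the segment joining it to any one of them. Hence $\OPT$, if finite, is the value
of a linear program over $Q_S$. In all cases, then, $\gamma$ is rational of bit
length $\mathrm{poly}(L)$.

Now maximize $s$ over the points of $Q_S$ with $\sum_iu^i\ge\gamma$ and
$\pi^i\ge s$ for all $i\in S$. This linear program has bit length
$\mathrm{poly}(L)$, and its value lies in $(0,1]$ by the choice of $S$. It
therefore has an optimal solution of bit length at most $N$, where $N$ is a
fixed polynomial in $L$ that depends on neither $S$ nor $\gamma$. In this
solution $\|\bz^i\|_\infty\le2^N$ and $\pi^i\ge2^{-N}$ for $i\in S$, while
$\pi^i=0$ and $\bz^i=\zero$ for $i\notin S$. So it satisfies \eqref{eq:box}.
\end{proof}

\end{document}
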